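# Exact finite-size scaling of entanglement in the random-hopping model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite-size scaling function of the average block entropy of the 1D random-hopping model, previously known from numerical fits. It is given by Jacobi theta functions and is the same for every Rényi order and disorder strength. The open chain is governed by the same function, and its entropy exceeds half that of the ring by the universal constant $(4\ln2-1)\ln2/6$. We also find in closed form the entropy profile after particles are added or removed. The results are proved for the exact eigenstates, with a power-law error, without assuming that the strong-disorder renormalization group is valid.

## I. Introduction

At a clean critical point, conformal invariance fixes the dependence of entanglement on the system size. A block of $\ell$ sites in a ring of $L$ sites has entropy $\frac c3\ln[\frac L\pi\sin\frac{\pi\ell}L]$ plus a constant [1]. Random critical chains keep the logarithm, but they are not conformally invariant, and the sine has to be replaced.

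We consider the random-hopping model, the fermionic form of the random XX chain,

$$\mathcal H=-\sum_i J_i\,c_i^\dagger c_{i+1}+\text{h.c.},\tag{1}$$

on a ring or an open chain with $L$ even. The $J_i>0$ are independent and identically distributed. We assume only that $\ln J$ has variance $\sigma^2>0$ and that $\langle e^{\theta|\ln J|}\rangle<\infty$ for some $\theta>0$. Brackets denote the disorder average.

The Dasgupta-Ma renormalization group (RG) describes the ground state as a product of bonds [2,3]. From it, Refael and Moore obtained $\langle S\rangle\approx\frac{\ln2}3\ln\ell$ [4], which was confirmed numerically [5] and related to the bond-length distribution [6]. Fagotti, Calabrese and Moore [7] found that on a ring $\ell$ is replaced by $\frac L\pi Y(\pi\ell/L)$. They fitted

$$Y(z)\approx(1+k_1)\sin z-\tfrac{k_1}3\sin3z,\qquad k_1\approx0.115,\tag{2}$$

and left the theory of $Y$ open. Ramírez, Rodríguez-Laguna and Sierra [8] traced $Y$ numerically to the finite-size bond-length distribution and obtained $k_1\approx0.1025$. They also fitted the entropy of open chains, and found a plateau in states with particles added or removed. Juhász [9] later computed RG corrections for the infinite chain.

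The aim of this work is to obtain these finite-size laws exactly. The leading logarithm is that of Ref. [4]; our subject is the term of order one.

Several ideas are borrowed. Decimation as a selection of extrema of a random walk comes from Ref. [10], and the law of these extrema from Neveu and Pitman [11]. Product measures for finite landscapes appear in Refs. [12,13]. The link between logarithmic energies and optimal matchings is used, in the limit of infinite disorder, in Ref. [14]. Rigorous descriptions by Brownian extrema exist for the spectrum of Sinai's walk [15] and for the random-field Ising chain [16].

Section II expresses the entropies through singular values, and Section III states the ground-state result. Section IV solves the bond statistics of a Brownian landscape. Section V proves that these bonds control the exact eigenstates. Section VI treats excited states, and Section VII concludes.

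## II. Computing entanglement entropies

The hopping matrix $H$ connects even sites to odd sites. Let $T=\sum_j\lambda_ju_jv_j^{\mathsf T}$ be a singular value decomposition of its even-odd block, with $0\le\lambda_1\le\dots\le\lambda_{L/2}$. The modes are $(u_j\pm v_j)/\sqrt2$, with energies $\pm\lambda_j$. The ground state fills the negative mode of each pair.

A *low-energy state* differs from the ground state only in the pairs $j\le k_0$. Both $k_0$ and the occupations are fixed independently of $L$ and of the disorder. Let $\mathcal D$ be the set of pairs that are empty or doubly occupied. If $P$ projects onto the occupied modes, then $M=1-2P=\sum_jM_j$, where

$$M_j=\begin{cases}\pm(u_jv_j^{\mathsf T}+v_ju_j^{\mathsf T}),&j\notin\mathcal D,\\ \pm(u_ju_j^{\mathsf T}+v_jv_j^{\mathsf T}),&j\in\mathcal D.\end{cases}\tag{3}$$

The sign is $+$ for $j>k_0$.

The Rényi entropy $S_\alpha$ of the block $A=\{1,\dots,\ell\}$ is a sum over the eigenvalues $p_i$ of $1_AP1_A$ [17]. Since $M^2=1$, the numbers $2\sqrt{p_i(1-p_i)}$ are the singular values $s_i$ of $1_AM1_{A^c}$. Hence

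$$S_\alpha=\mathcal S[M]\equiv\sum_ig(s_i),$$

where $g(s)$ is the Rényi entropy of the probabilities $(1\pm\sqrt{1-s^2})/2$. We set $g=\ln2$ for $s>1$, so that $\mathcal S$ is defined for any matrix.

For $0<\alpha\le\infty$, the function $g$ is nondecreasing and Hölder continuous with some exponent $\beta>0$. Weyl's inequalities for singular values then give

$$|\mathcal S[M]-\mathcal S[M']|\le\min\big\{CL\|M-M'\|^\beta,\ \ln2\cdot\operatorname{rank}(M-M')\big\}.\tag{4}$$

Throughout, $C$ and $c$ are positive constants. A quantity is *negligible* if it is $O(e^{-L^c})$.

## III. Average entanglement entropies in the ground state

We write $x=\ell/L$, $y=1-x$ and $t=\sqrt{x/y}$. With Jacobi theta functions of nome $e^{-\pi t}$, define

$$\Theta(t)=\theta_4^4-\theta_2^4=1-24\sum_{m\ge1\text{ odd}}\frac m{e^{\pi mt}+1}.\tag{5}$$

The series follows from Jacobi's four-square theorem. The modular transformation of the theta functions gives

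$$\Theta(1/t)=-t^2\,\Theta(t).\tag{6}$$

The scaling function is

$$\boxed{\,Y(\pi x)=\pi x\,\exp\Bigg[-48\int_{\sqrt{(1-x)/x}}^\infty\frac{u\,du}{1+u^2}\sum_{m\ge1\text{ odd}}\frac m{e^{\pi mu}+1}\Bigg].}\tag{7}$$

It satisfies $\partial_x\ln Y(\pi x)=\Theta(1/t)/x$. By (6), $Y(\pi-z)=Y(z)$.

**Theorem 1.** *Let $0<\alpha\le\infty$. There is a constant $c_\alpha$, depending on $\alpha$ and on the law of $J$, such that the ground state of (1) obeys*

$$\langle S_\alpha\rangle_{\rm ring}=\frac{\ln2}3\ln\Big[\frac L\pi Y\Big(\frac{\pi\ell}L\Big)\Big]+c_\alpha+O(L^{-1/20}),\tag{8}$$

$$\langle S_\alpha\rangle_{\rm open}=\frac12\langle S_\alpha\rangle_{\rm ring}+\frac{(4\ln2-1)\ln2}6+O(L^{-1/20}),\tag{9}$$

*uniformly for $L^{0.98}\le\ell\le L-L^{0.98}$.*

### A. Periodic boundary conditions

Evaluating (7) gives $Y(\pi/2)\approx1.154$. The ansatz (2) has $Y(\pi/2)=1+4k_1/3$, and matching the two reproduces $k_1\approx0.115$.

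No finite number of harmonics is exact, however. Equation (7) gives $Y(\pi x)=\pi x\,[1-O(e^{-\pi/\sqrt x})]$. Every power correction to the infinite-chain law vanishes, so $Y$ is not analytic at the origin.

### B. Open boundary conditions

Equation (9) shows that the open chain has the same profile as the ring, with half the amplitude. The coefficient $c_{\rm open}$ of Ref. [8], fitted there as about $1.5$, is therefore exactly $1$. A factor of two between the geometries was suggested in Ref. [7], with the additive constant left undetermined.

In both geometries, the parity oscillations of the average entropy vanish as $L\to\infty$ in the stated range of $\ell$. This holds for every $\alpha$ and any fixed disorder strength.

## IV. The bond-length distribution

Let $B$ be a standard Brownian motion on an interval of length $L$. For the ring, its increments are continued periodically. The block has $\nu$ *cuts*, with $\nu=2$ on the ring and $\nu=1$ on the open chain.

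### A. Slopes and bonds

An *up-slope at level $\gamma$* is an arc on which $B$ is smallest at the left end, is largest at the right end, gains at least $\gamma$, and never falls by $\gamma$ or more. Down-slopes are the mirror images. The *excess* $\eta$ of a slope is its height minus $\gamma$.

A *decomposition* of the ring divides it into $2k$ alternating slopes, separated by *walls*. On the open chain there are $2k$ walls, the first a maximum, with $2k-1$ slopes and two *end pieces*. On an end piece, $B$ never falls by $\gamma$ or more and is extremal at the wall. Slopes and end pieces are both called *pieces*.

The walls are the $\gamma$-extrema of Ref. [11], if on the open chain we continue $B$ by increasing linear functions. They are almost surely unique.

When $\gamma$ passes the height of the lowest slope, that slope merges with its neighbors and its two walls disappear. This is the Dasgupta-Ma rule. We call the two walls a *bond*, and label the bonds by their heights $h_1>h_2>\cdots$. For $h_{k+1}<\gamma\le h_k$ there are $2k$ walls. The slopes then have height at least $h_k$, and no piece contains a counter-move larger than $h_{k+1}$.

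A hat will denote the Laplace transform in the length, with variable $s=q^2/2$. We use the following results [11,18]; see also Ref. [10].

On the line, the walls form a stationary alternating renewal process, with density $1/(2\gamma^2)$ for each type. The slopes are independent, and their length $l$ and excess have density $p_\gamma(l,\eta)$, where

$$\hat p_\gamma=\frac q{\sinh\gamma q}\,e^{-\eta q\coth\gamma q}.\tag{10}$$

On the half-line, the time of the maximum preceding the first fall by $\gamma$ has transform $\tanh(\gamma q)/\gamma q$. It is independent of the subsequent slopes.

**Lemma 1.** *On the ring, the joint density of walls and excesses is $\prod_ip_\gamma(l_i,\eta_i)$ for each of the two orientations. On the open chain it is the same product, times $d_\gamma(l)$ for each end piece of length $l$, where $\hat d_\gamma=\sqrt2\tanh(\gamma q)/q$.*

*Proof.* Fix a point inside each slope. These points divide the system into cells with independent increments, and each wall must be the extremum of $B$ in its cell.

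By Denisov's theorem [19], the extremum has density $(\pi r)^{-1/2}(\pi r')^{-1/2}$, where $r,r'$ are its distances to the ends of the cell. Given its position, the two sides are independent Brownian meanders. The conditions on a slope involve only the two meanders that meet at its fixed point. The density therefore has one factor for each piece, and these factors do not depend on the geometry.

We read them off on the line, where a further factor $\omega(r)$ appears on the outer side of an outermost wall. A cell containing exactly one wall gives $\omega(r)\omega(r')=\Pr(l>r)\Pr(l>r')/2\gamma^2$. Thus $\omega(r)=\Pr(l>r)/(\sqrt2\gamma)$. Two consecutive walls then identify the slope factor as $p_\gamma$. The first maximum on the half-line identifies the end factor as $d_\gamma$. ∎

Let $f_\gamma=\int p_\gamma\,d\eta$, so that $\hat f_\gamma=1/\cosh\gamma q$, and let $a_\gamma=p_\gamma(\cdot,0)$. We also need

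$$\hat b^+_\gamma=\frac{\cosh\gamma q}{\sinh^2\gamma q},\quad\hat b^-_\gamma=\frac1{\sinh^2\gamma q},\quad\hat d^+_\gamma=\frac{\sqrt2\coth\gamma q}q,\quad\hat d^-_\gamma=\frac{\sqrt2}{q\sinh\gamma q}.$$

The functions $b^+$ and $b^-$ sum an odd or a positive even number of slopes. The functions $d^+$ and $d^-$ sum an end piece followed by an even or an odd number of slopes. By residues,

$$a_\gamma(l)=\frac{\pi^2}{\gamma^3}\sum_{n\ge1}(-1)^{n+1}n^2e^{-\pi^2n^2l/2\gamma^2},\qquad d^\pm_\gamma(l)=\frac1{\sqrt2\gamma}\sum_{n\in\mathbb Z}(\pm1)^ne^{-\pi^2n^2l/2\gamma^2}.\tag{11}$$

The functions $\gamma^3a_\gamma$ and $\gamma^2b_\gamma^\pm$ are bounded. They tend to $0$ and $1/2$, respectively, exponentially in $l/\gamma^2$. Also, $\int l\,a_\gamma\,dl=\gamma/3$.

A bond of height $\gamma$ is a slope of zero excess at level $\gamma$. Its density therefore follows from Lemma 1 with a factor $a_\gamma$ for that slope. To justify this, count the slopes of excess below $\delta$ at the levels in $\delta\mathbb N$ above a fixed positive level, and let $\delta\to0$. Each slope is counted at most once, so dominated convergence applies.

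### B. Bond lengths on the ring

Rescale to $L=1$. Suppose that $\hat\Phi_\gamma=\phi(\gamma q)$, where $\phi(z)=\sum_{m\ge1}\phi_me^{-mz}$ has polynomially bounded coefficients. Then

$$\Phi_\gamma(y)=\sum_m\phi_m\,\frac{m\gamma}{\sqrt{2\pi y^3}}\,e^{-m^2\gamma^2/2y}.$$

We use $\int_0^\infty e^{-a/\gamma^2-b\gamma^2}d\gamma=\frac12\sqrt{\pi/b}\,e^{-2\sqrt{ab}}$ and its derivative in $a$. Since $dt/dx=1/(2\sqrt{xy^3})$, termwise integration of absolutely convergent series gives

$$2\int_0^\infty a_\gamma(x)\Phi_\gamma(y)\,d\gamma=\frac d{dx}\,2\sum_{n\ge1}(-1)^n\phi(\pi nt),\tag{12}$$

$$\int_0^\infty e^{-\pi^2n^2x/2\gamma^2}\,\Phi_\gamma(y)\,\frac{d\gamma}\gamma=\frac{\phi(\pi|n|t)}{2y}\qquad(n\neq0).\tag{13}$$

When bond $j$ forms, there are $2j-1$ other slopes. The length of its slope therefore has the density (12), with $\phi=\cosh^{1-2j}$. The distribution function is

$$F_j(x)=\sum_{n\in\mathbb Z}\frac{(-1)^n}{\cosh^{2j-1}(\pi nt)}.\tag{14}$$

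Summing $1-F_j$ over $j$ gives the mean number of bonds whose slope is longer than $x$:

$$G(x)=2\sum_{n\ge1}(-1)^{n+1}\frac{\cosh\pi nt}{\sinh^2\pi nt}=\frac{1-\Theta(t)}6.\tag{15}$$

For small $x$, equation (6) gives $G\approx1/(6x)$. This corresponds to the law $P(l_b)\approx\frac23l_b^{-2}$ of Ref. [6].

### C. Bonds cut by a block

Let $N_\epsilon(x)$ count the bonds of height at least $\epsilon$ that have exactly one end in a block of length $x$. Put $\delta=\min(x,y)$.

**Lemma 2.** *For $\epsilon^2\le\delta$,*

$$\langle N_\epsilon(x)\rangle=\frac\nu6\ln\frac{Y(\pi x)}{\pi\epsilon^2}+C_\nu+O(\delta^{-1}e^{-c\delta/\epsilon^2}),\tag{16}$$

*where the constants satisfy $C_1-C_2/2=(4\ln2-1)/6$.*

*Proof.* The mean number of cut bonds per unit height is

$$n^{(2)}_\gamma=4\int_0^1\min(l,1-l,\delta)\,a_\gamma(l)\,b^+_\gamma(1-l)\,dl$$

on the ring, and

$$n^{(1)}_\gamma=\sum_\pm\iint_{x_1<x<x_2}d^\pm_\gamma(x_1)\,a_\gamma(x_2-x_1)\,d^\pm_\gamma(1-x_2)\,dx_1dx_2$$

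on the open chain. As $\gamma\to0$, both equal $\nu\gamma^{-2}\int l\,a_\gamma\,dl=\nu/(3\gamma)$, up to exponentially small terms. Integrating over $\gamma\ge\epsilon$ proves (16) at $x=1/2$ and defines $C_\nu$.

It remains to compute $\partial_x\langle N_\epsilon\rangle$ and the constant. In the next two steps, equalities hold up to the error in (16), which covers extending the exponentially small integrands down to $\gamma=0$.

*Ring.* By (15) and (6),

$$\partial_x\langle N_\epsilon\rangle=2[G(x)-G(y)]=\frac{\Theta(1/t)}{3x}.$$

*Open chain.* The derivative is the density of left ends at $x$ minus the density of right ends. It equals $\int_\epsilon^\infty[\Psi_\gamma(x,y)-\Psi_\gamma(y,x)]\,d\gamma$, where

$$\Psi_\gamma(x,y)=\sqrt2\sum_\pm d^\pm_\gamma(x)b^\pm_\gamma(y)=\frac1\gamma\sum_{n\in\mathbb Z}e^{-\pi^2n^2x/2\gamma^2}\big[b^+_\gamma(y)+(-1)^nb^-_\gamma(y)\big].$$

By (13), the terms $n\ne0$ contribute

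$$\frac1y\sum_{n\ge1}\frac{\cosh\pi nt+(-1)^n}{\sinh^2\pi nt}=\frac{G(x)}{2y}.$$

This equality follows by summing the identity $2\cosh2z/\sinh^22z=1/\sinh^2z-2/\sinh^22z$ over $z=\pi nt$.

For $n=0$, substitute $v=y/\gamma^2$ and use $\hat b^+_1+\hat b^-_1=1/s-1/6+O(s)$. The contribution is $1/(2\epsilon^2)-1/(12y)$. Hence

$$\int_\epsilon^\infty\Psi_\gamma(x,y)\,d\gamma=\frac1{2\epsilon^2}-\frac{\Theta(t)}{12y},$$

and (6) gives $\partial_x\langle N_\epsilon\rangle=\Theta(1/t)/(6x)$.

In both geometries the derivative is $\frac\nu6\partial_x\ln Y(\pi x)$. This proves (16).

*The constant.* By (16), $C_1-C_2/2=\int_0^\infty(n^{(1)}_\gamma-n^{(2)}_\gamma/2)\,d\gamma$ for every block length and system length. Fix the block length and send the system length to infinity. The integrand is uniformly $O(\gamma^{-2})$ at large $\gamma$ and exponentially small at small $\gamma$, so we may take the limit inside.

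Now take the Laplace transform in the block length. With $z=\gamma q$, the limits are

$$\hat n^{(1)}_\gamma=\frac qs\,\frac{\coth(z/2)}{z^2}\Big(1-\frac z{\sinh z}\Big),\qquad\frac12\hat n^{(2)}_\gamma=\frac qs\,\frac2{z^3}\Big(1-\frac z{\sinh z}\Big).$$

Therefore

$$C_1-\frac{C_2}2=\int_0^\infty\Big(\coth\frac z2-\frac2z\Big)\Big(1-\frac z{\sinh z}\Big)\frac{dz}{z^2}.$$

Insert a factor $z^p$, expand in exponentials and continue analytically in $p$. This gives $2\Gamma(p-1)\zeta(p-1)(4-p-2^{2-p})$, whose limit at $p=0$ is $(4\ln2-1)/6$. ∎

## V. Random walks and entanglement

We return to lattice units, with sites $1,\dots,L$ in the interval $[\frac12,L+\frac12]$. We separate the modes at an energy $\Omega$. Those below it behave as bonds, while those above it contribute a local term at each cut.

Choose any $\Lambda\in[L^{0.48},2L^{0.48}]$, and set

$$\Omega=e^{-\sigma\Lambda},\quad R=\lceil\Lambda^{2.02}\rceil,\quad\Delta=L^{0.25},\quad w=L^{0.08},\quad r=L^{0.06}\ln^3L.$$

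We take $L$ large, so that $r\ll w\ll\Delta\ll\Lambda$ and $R\ll\min(\ell,L-\ell)$.

### A. Typical samples

Define the walk $V_{i+1}-V_i=(-1)^{i+1}\ln J_i$. Its two-step increments are independent and centered, with variance $2\sigma^2$.

The Komlós-Major-Tusnády theorem [20] couples such a walk to a Brownian motion. The probability that they differ by more than $C\ln L+u$ within $L$ steps is at most $Ce^{-cu}$. Consequently, the following event $\mathcal E_0$ fails with probability smaller than any power of $1/L$:

(a) On every arc, the increments of $V$ and $\sigma B$ differ by at most $\ln^2L$. Also, $|\ln J_i|\le\ln^2L$ for all $i$.

(b) $|B(z)-B(z')|\le(1+|z-z'|)^{1/2}\ln L$ whenever $|z-z'|\le L$.

(c) Every arc of length $R/2$ contains both a rise and a fall of $B$ by $7\Lambda$.

Condition (b) follows from Gaussian tails. For (c), disjoint stretches of length $\Lambda^2$ succeed independently with a fixed positive probability.

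Let $K$ count the heights $h_j\ge\Lambda$, and let $K'$ count those with $h_j\ge\Lambda/4$. By (b), slopes at level $\Lambda/4$ are longer than $c\Lambda^2/\ln^2L$. By (c), every arc of length $R/2$ contains a wall at level $\Lambda$. Thus, on $\mathcal E_0$,

$$k_0<K\le K'\le L^{0.06}.$$

Let $\mathcal E_1\subset\mathcal E_0$ be the event that two more conditions hold:

(d) The numbers $h_1,\dots,h_K,\Lambda,h_{K+1}$ are more than $\Delta$ apart.

(e) For each $k\le K$, consider the decomposition with $2k$ walls. No cut lies between a wall $z$ and a point $z'$ of an adjacent piece with $|B(z')-B(z)|<w$.

**Lemma 3.** *The probability that $\mathcal E_1$ fails is $O(L^{-0.11})$.*

*Proof.* Let $m$ count the slopes at level $\gamma$ with excess at most $2\Delta$. The exponential in (10) is the transform of a measure of mass at most one. Hence $\int_0^{2\Delta}p_\gamma\,d\eta$ has mass at most $2\Delta/\gamma$ and is bounded by $C\Delta/\gamma^3$.

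The function $d_\gamma$ has mass $\sqrt2\gamma$. The measure $\sum_{k\ge0}f_\gamma^{*k}$ gives mass at most $1+CL/\gamma^2$ to $[0,L]$. Sum Lemma 1 over the unmarked slopes, using the pointwise bound for one marked slope. This gives

$$\langle m\rangle\le C\frac\Delta\gamma\Big(1+\frac L{\gamma^2}\Big)^2,\qquad\langle m(m-1)\rangle\le C\frac{\Delta^2}{\gamma^2}\Big(1+\frac L{\gamma^2}\Big)^3.$$

The same argument, without the restriction on the excess, bounds $\langle K^2\rangle$ by a power of $L$.

A merger never produces a slope lower than those it absorbs. Thus $j$ heights in $[\gamma,\gamma+2\Delta]$ force $m\ge j$. Use the first bound at $\gamma=\Lambda-\Delta$, and sum the second over $\gamma=\Lambda-\Delta,\Lambda,\Lambda+\Delta,\dots$. Condition (d) then fails with probability at most $CL^{0.12}\Delta/\Lambda=O(L^{-0.11})$.

Suppose that $\mathcal E_0$ and (d) hold, but (e) fails for some $k$. We take the wall $z$ to be a minimum, the other case being symmetric. There is a level $\gamma=\Lambda+i\Delta/2\le L$, with integer $i\ge0$, such that $h_{k+1}<\gamma<h_k-w$. The two pieces adjacent to $z$ form a valley containing the cut. The minima of $B$ on the two sides of the cut, within this valley, differ by less than $w$.

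Follow $B$ from the cut in each direction, until it rises by $\gamma$ above its running minimum or the chain ends. Neither exploration stops before the minimum on its side, because the pieces have no counter-move of size $\gamma$. Neither leaves the valley, because the slopes are higher than $\gamma+w$.

The explorations therefore use disjoint increments, and their depths differ by less than $w$. At least one of them ends by a rise. For Brownian motion, the depth reached before such a rise is exponential with mean $\gamma$. By the strong Markov property, this event has probability at most $Cw/\gamma$. The sum over the levels is $O(w\ln L/\Delta)$. ∎

### B. Low-energy modes

**Lemma 4.** *On $\mathcal E_0$, for $1\le k\le K'$,*

$$\ln\lambda_k\le-\sigma h_k+2r,\qquad\ln\lambda_{k+1}\ge-\sigma h_{k+1}-2r.\tag{17}$$

*On $\mathcal E_1$, for $j\le K$ and up to a negligible error, $\|1_Au_j\|^2$ is $1$ if the minimum of bond $j$ lies in the block, and $0$ otherwise. The same holds for $v_j$ and the maximum.*

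*Proof.* Remove a set $X$ of $k$ even sites and a set $X'$ of $k$ odd sites, which we call monomers. Give this choice the weight $(\det T_{X^c,X'^c})^2$, and let $Z_k$ be the total weight. We evaluate it in two ways.

*Spectral form.* Let $U$ be the orthogonal matrix with columns $u_j$. The Cauchy-Binet formula and Jacobi's identity for complementary minors give

$$\sum_{X'}(\det T_{X^c,X'^c})^2=\sum_{|I|=k}(\det U_{X,I})^2\prod_{j\notin I}\lambda_j^2.\tag{18}$$

For each $I$, the numbers $(\det U_{X,I})^2$ form a probability distribution on $X$. Under it, $|X\cap A|$ has mean $\sum_{j\in I}\|1_Au_j\|^2$. In particular,

$$\prod_{j>k}\lambda_j^2\le Z_k\le L^k\prod_{j>k}\lambda_j^2.\tag{19}$$

*Dimer form.* The minor vanishes unless the remaining sites can be covered by nearest-neighbor dimers. For $k\ge1$, or on the open chain, this covering is unique.

Define a sign function $\tau$ equal to $+1$ to the right of an even monomer and $-1$ to the right of an odd one. On the open chain, $\tau=+1$ at both ends. Link $i$ carries a dimer exactly when $\tau=(-1)^{i+1}$ on it. The weight is therefore

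$$\Big(\prod_iJ_i\Big)\exp\sum_i\tau_i(V_{i+1}-V_i).$$

By (a), the exponent is $\sigma W(\tau)+O((k+1)\ln^2L)$, where $W(\tau)=\int\tau\,dB$. For $k=0$ on the ring, $Z_0$ is at most four times the larger of the weights with $\tau\equiv\pm1$.

Let $\tau^{(k)}$ be $-1$ on the down-slopes of the decomposition with $2k$ walls, and $+1$ elsewhere. Let $\tau^{(0)}$ be the allowed constant sign with the largest $W$. Then $W_k\equiv W(\tau^{(k)})$ satisfies $W_k-W_{k-1}=2h_k$.

Compare $\tau^{(k)}$ with a lattice configuration $\tau$ that also has $2k$ walls. Almost surely they share no wall. Each maximal interval on which they disagree thus lies within one piece of $\tau^{(k)}$, and is of one of three kinds:

1. Both ends are walls of $\tau^{(k)}$. The interval is a whole slope and lowers $W$ by at least $2h_k$.
2. Both ends are walls of $\tau$. The interval raises $W$ by at most $2h_{k+1}$.
3. One end is a wall $z$ of $\tau^{(k)}$, and the other is a wall $z'$ of $\tau$ of the same type. The interval lowers $W$ by $2|B(z)-B(z')|$.

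The two functions have equally many walls, so the first two kinds occur equally often, say $\kappa$ times. Hence

$$W_k-W(\tau)\ge2\kappa(h_k-h_{k+1})+2\sum_{\text{kind 3}}|B(z)-B(z')|\ge0.\tag{20}$$

There are at most $L^{2k}$ configurations, so $\ln(Z_k/\prod J_i)\le\sigma W_k+r$ for $0\le k\le K'+1$.

For $1\le k\le K'$, move each wall of $\tau^{(k)}$ to the nearest site of the appropriate parity. The slopes are long, so the walls stay distinct and ordered. By (b), this gives $\ln(Z_k/\prod J_i)\ge\sigma W_k-r$. Combining these bounds with (19) proves (17).

Now assume $\mathcal E_1$ and $k\le K$. Configurations with $W\le W_k-2w$ carry a fraction at most $e^{-2\sigma w+2r}$ of the weight. In every other configuration, (20), (d) and (e) allow only intervals of the third kind, none of which contains a cut. In those configurations, $|X\cap A|$ equals the number of minima of $\tau^{(k)}$ in the block.

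On the other hand, (17) and (d) give $\lambda_k/\lambda_{k+1}\le e^{-\sigma\Delta+4r}$. The term $I=\{1,\dots,k\}$ thus carries all but a negligible fraction of the total weight in (18).

Computing the mean of $|X\cap A|$ in both ways, we find that $\sum_{j\le k}\|1_Au_j\|^2$ equals the number of minima in the block, up to a negligible error. Subtracting the statement for $k-1$ proves the claim for $u_k$. The argument for $v_k$ is the same. ∎

### C. High-energy modes

Define the smoothed sign function

$$\tilde M=\frac H{\sqrt{H^2+\Omega^2}}=\frac1\pi\sum_\pm\int_0^\infty\frac{d\xi}{H\pm i\mu},\qquad\mu=\sqrt{\Omega^2+\xi^2}.\tag{21}$$

Let $S_{\rm loc}(\Lambda)$ be the average of $\mathcal S[\tilde M]$ for an open chain of $2R$ sites cut in the middle. It does not depend on $L$, $\ell$ or the geometry.

**Lemma 5.** $\langle\mathcal S[\tilde M]\rangle=\nu S_{\rm loc}(\Lambda)+O(L^{-1})$.

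*Proof.* Consider an open segment, labeled from one end, with hopping matrix $H'$. Put $\varphi_i=|(H'-i\mu)^{-1}_{i,1}|$. The resolvent equation, solved from the far end, gives

$$J_{i-1}\varphi_{i-1}=\mu\varphi_i+J_i\varphi_{i+1}\qquad(i\ge2).$$

It follows that $J_i\varphi_i\varphi_{i+1}=\mu\sum_{j>i}\varphi_j^2$ and that $\varphi_{i-1}\ge(J_i/J_{i-1})\varphi_{i+1}$. Iterate the inequality between sites $i<i'$ with $i'-i$ odd, and use $\varphi_i\varphi_{i'}\le\mu^{-2}$. The result is

$$\sum_{j\ge i'}\varphi_j^2\le\frac{J_{\rm eff}}{\mu^3},\qquad J_{\rm eff}=\frac{J_iJ_{i+2}\cdots J_{i'-1}}{J_{i+1}J_{i+3}\cdots J_{i'-2}}.\tag{22}$$

On $\mathcal E_0$, every stretch of $R$ sites contains such a pair with $J_{\rm eff}\le\Omega^6$. Indeed, take a rise given by (c), round its ends to an even and an odd site, and use (a) and (b).

Now remove the links at distance $R$ on both sides of each cut. Let $\mathcal G$ be the original resolvent at $\pm i\mu$. Let $H_1,\mathcal G_1$ refer to the system after removing the links in $A$, and $H_2,\mathcal G_2$ to the system after also removing those in $A^c$. Then

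$$\mathcal G-\mathcal G_2=\mathcal G(H_1-H)\mathcal G_1+\mathcal G_2(H_2-H_1)\mathcal G_1.$$

Multiply by $1_A$ on the left and $1_{A^c}$ on the right. In the first term, the factor $\mathcal G_1$ runs from the end of a segment to sites at distance at least $R$. In the second term, $\mathcal G_2$ does the same. Equation (22) gives

$$\|1_A(\mathcal G-\mathcal G_2)1_{A^c}\|\le C\,\Omega^3\mu^{-5/2}\max_iJ_i.$$

After the integration in (21), this becomes $C\Omega^{3/2}\max_iJ_i$, which is negligible.

For $H_2$, the off-diagonal block is a direct sum over $\nu$ windows of $2R$ sites, and $\mathcal S$ is additive over them. We apply (4) on $\mathcal E_0$, and the bound $\mathcal S\le L\ln2$ on its complement. ∎

### D. Proof of Theorem 1

We treat a general low-energy state. Let $N^{\mathcal D}$ count the bonds $j\le K$, $j\notin\mathcal D$, with exactly one end in the block.

On $\mathcal E_0$, equation (17) shows that $\Omega/\lambda_j$ is negligible for $j>K'$. Thus $M-\tilde M$ is the sum of a matrix of rank at most $2K'$ and a negligible one. By (4),

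$$\big|\mathcal S[M]-\mathcal S[\tilde M]-N^{\mathcal D}\ln2\big|\le CL^{0.06}.\tag{23}$$

On $\mathcal E_1$, both $\lambda_K/\Omega$ and $\Omega/\lambda_{K+1}$ are negligible. Hence $\tilde M$ equals $M_>\equiv\sum_{j>K}M_j$ up to a negligible error.

By Lemma 4, each $u_j$ and $v_j$ with $j\le K$ lies in $A$ or in $A^c$, up to a negligible vector. This has two consequences, again up to negligible errors:

- The matrix $1_AM_>1_{A^c}$ acts only on the orthogonal complement of these vectors.
- By (3), the matrix $1_AM_j1_{A^c}$ is $\pm u_jv_j^{\mathsf T}$ or $\pm v_ju_j^{\mathsf T}$ if bond $j$ is counted by $N^{\mathcal D}$, and is zero otherwise.

The matrix $1_AM1_{A^c}$ therefore has the singular values of $1_A\tilde M1_{A^c}$, together with $N^{\mathcal D}$ values equal to one. By (4), the left side of (23) is negligible on $\mathcal E_1$.

We now average. By Lemma 3, the event $\mathcal E_0\setminus\mathcal E_1$ contributes $O(L^{0.06-0.11})$. The complement of $\mathcal E_0$ contributes $O(L^{-1})$, by $\mathcal S\le L\ln2$, the bound on $\langle K^2\rangle$ and the Cauchy-Schwarz inequality. With Lemma 5,

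$$\langle S_\alpha\rangle=\nu S_{\rm loc}(\Lambda)+\langle N^{\mathcal D}\rangle\ln2+O(L^{-1/20}).\tag{24}$$

For the ground state, insert Lemma 2 with $\epsilon=\Lambda/\sqrt L$. Its error is negligible, since $\delta/\epsilon^2\ge L^{0.02}/4$. We obtain

$$\langle S_\alpha\rangle-\frac{\nu\ln2}6\ln\Big[\frac L\pi Y(\pi x)\Big]-C_\nu\ln2=\nu\chi(\Lambda)+O(L^{-1/20}),$$

where $\chi(\Lambda)=S_{\rm loc}(\Lambda)-\frac{\ln2}3\ln\Lambda$.

The left side does not depend on $\Lambda$. Hence $\chi$ varies by $O(L^{-1/20})$ on $[L^{0.48},2L^{0.48}]$, for every large even $L$. Summing over a geometric sequence of overlapping intervals shows that $\chi$ converges to a limit $\chi_\infty$, with the same error.

This proves (8), with $c_\alpha=2\chi_\infty+C_2\ln2$. The value of $C_1-C_2/2$ gives (9). ∎

## VI. Excited states

Equation (24) already covers all low-energy states. On the ring it gives the following explicit law.

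**Theorem 2.** *For a low-energy state on the ring, uniformly in the range of Theorem 1,*

$$\langle S_\alpha\rangle=\frac{\ln2}3\ln\Big[\frac L\pi Y(\pi x)\Big]+c_\alpha-\ln2\sum_{j\in\mathcal D}Q_j(x)+O(L^{-1/20}),\tag{25}$$

*where*

$$Q_j(x)=2\int_0^x\big[F_j(1-\xi)-F_j(\xi)\big]\,d\xi$$

*and $F_j$ is given by (14).*

*Proof.* On $\mathcal E_0$ we have $K>k_0$. Thus $N^{\mathcal D}$ is the ground-state count minus the number of cut bonds with labels in $\mathcal D$.

The position of bond $j$ is uniform on the ring. If its slope has relative length $l$, a block with $x\le1/2$ cuts it with probability $2\min(l,1-l,x)$. Averaging with $F_j$ gives $Q_j(x)$. Both this probability and $Q_j$ are symmetric under $x\to1-x$. Inserting this in (24) proves (25). ∎

Theorem 2 accounts for three numerical observations of Ref. [8].

*Particle-hole excitations.* Moving a particle from the negative to the positive mode of the same pair leaves $\mathcal D$ empty. The average entropy is then unchanged as $L\to\infty$.

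*The effective size.* Adding or removing one particle gives $\mathcal D=\{1\}$, and in this case (14) sums to $F_1=\theta_4^2$. Evaluating the integral gives $Q_1(1/2)\approx0.534$. The half-chain entropy is therefore that of the ground state of a ring smaller by the factor $e^{3Q_1(1/2)}\approx5.0$. This is the effective size $L/5$ seen in Ref. [8].

*The plateau.* When $k$ particles are added or removed, $\mathcal D=\{1,\dots,k\}$. The derivative of the limiting profile is then $2\ln2\,[G_k(x)-G_k(1-x)]$, where

$$G_k(x)=\sum_{j>k}[1-F_j(x)]=2\sum_{n\ge1}\frac{(-1)^{n+1}}{\cosh^{2k-1}(\pi nt)\,\sinh^2(\pi nt)}.$$

This decays as $e^{-(2k+1)\pi t}$ with $t=\sqrt{\ell/(L-\ell)}$, so the profile flattens as $k$ grows. For $k=1$ the rate is $3\pi\approx9.4$. This may be compared with the form $e^{-\gamma\sqrt{\ell/L}}$, $\gamma\approx10$, fitted in Ref. [8].

## VII. Conclusions

For the random-hopping model, the function that replaces the conformal chord is (7). The symmetry between a block and its complement appears in it as the modular transformation (6). A single non-universal constant $c_\alpha$ then fixes the average entropy of the ring, of the open chain and of the low-energy states on the ring, up to terms that vanish with $L$. This holds for the exact eigenstates at any nonzero disorder strength.

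The exponent $1/20$ has not been optimized, and the results of Ref. [9] suggest that the true correction is of order $1/L$. We have not treated rings with an odd number of sites, where the sublattice symmetry is lost. Nor have we treated the parity oscillations of the variance reported in Ref. [8]. Lemma 1 gives the full joint law of the slopes and is a natural starting point for that problem.

## References

[1] P. Calabrese and J. Cardy, J. Stat. Mech. P06002 (2004).

[2] C. Dasgupta and S.-K. Ma, Phys. Rev. B **22**, 1305 (1980).

[3] D. S. Fisher, Phys. Rev. B **50**, 3799 (1994).

[4] G. Refael and J. E. Moore, Phys. Rev. Lett. **93**, 260602 (2004).

[5] N. Laflorencie, Phys. Rev. B **72**, 140408(R) (2005).

[6] J. A. Hoyos, A. P. Vieira, N. Laflorencie and E. Miranda, Phys. Rev. B **76**, 174425 (2007).

[7] M. Fagotti, P. Calabrese and J. E. Moore, Phys. Rev. B **83**, 045110 (2011).

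[8] G. Ramírez, J. Rodríguez-Laguna and G. Sierra, arXiv:1402.5015.

[9] R. Juhász, arXiv:2105.13139.

[10] P. Le Doussal, C. Monthus and D. S. Fisher, Phys. Rev. E **59**, 4795 (1999).

[11] J. Neveu and J. Pitman, in *Séminaire de Probabilités XXIII*, Lecture Notes in Math. **1372**, 239 (1989).

[12] D. S. Fisher and A. P. Young, Phys. Rev. B **58**, 9131 (1998).

[13] P. Le Doussal and C. Monthus, arXiv:cond-mat/0204168.

[14] A. Pandey, A. Mahadevan, A. A. Middleton and D. S. Fisher, arXiv:2603.02308.

[15] A. Bovier and A. Faggionato, Ann. Probab. **36**, 198 (2008).

[16] O. Collin, G. Giacomin and Y. Hu, arXiv:2401.03927.

[17] I. Peschel, J. Phys. A **36**, L205 (2003).

[18] A. Faggionato, arXiv:0708.0128.

[19] I. V. Denisov, Theory Probab. Appl. **28**, 821 (1984).

[20] J. Komlós, P. Major and G. Tusnády, Z. Wahrsch. Verw. Gebiete **34**, 33 (1976).
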